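\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\CA}{\mathcal{C}(A)}
\newcommand{\SA}{\mathcal{S}(A)}
\newcommand{\Sg}{\Sigma_{g}(A)}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uS}{\underline{\Sigma}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Spatiality of Gelfand Spectra in Topos-Theoretic Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wolters described the internal Gelfand spectrum of the Bohrification of a C*-algebra as a bundle of topological spaces. Spitters, Vickers and Wolters extended this description to functor categories. We compute the spectrum of every unital commutative C*-algebra in every Grothendieck topos. If the algebra is nonzero, its spectrum has enough points exactly when the topos has.

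The spectrum of the Bohrification is a pullback of a universal one, which lies over Henry's geometric Bohr locale. We prove that this locale and the spectrum over it are spatial for every C*-algebra, answering a question of Henry.

We also characterise the bundles of locales over a space that are spatial after every spatial change of base. It follows that the universal spectrum of a unital C*-algebra $A$ is spatial over every base space if and only if $A$ is scattered and $(1-p)Ap$ is finite-dimensional for every projection $p$.
\end{abstract}

\section{Introduction}

A commutative C*-algebra in a topos has a Gelfand spectrum, which is a locale in that topos. This paper determines when the spectrum, seen from outside, can be described by its points, and gives the description.

We assume that the reader knows the basic theory of toposes and locales, for which we refer to \cite{ele}. Every topos is a Grothendieck topos, and the axiom of choice is assumed in $\Set$. Sober spaces are identified with spatial locales. Products and pullbacks are those of locales or toposes unless we say otherwise.

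\subsection{The Spectrum of the Bohrification}

Let $A$ be a unital C*-algebra. A \textbf{context} is a commutative C*-subalgebra containing the unit, and $\CA$ is the poset of contexts. Heunen, Landsman and Spitters \cite{hls} observed that the functor $C\mapsto C$, the \textbf{Bohrification} of $A$, is a commutative C*-algebra in $[\CA,\Set]$. Wolters \cite[Theorem 2.17, Corollaries 2.18 and 2.20]{wol} computed its spectrum; see also \cite{hlsw}. Externally it is the space $\Sigma_{\ast}$ of pairs $(C,\lambda)$, where $\lambda$ belongs to the Gelfand spectrum $\Sigma_{C}$ of $C$. A set is open if it is open in each $\Sigma_{C}$ and stable under extending characters to larger contexts. In particular, the external spectrum is spatial.

Spitters, Vickers and Wolters \cite{svw} showed that spectra are computed fibrewise, and obtained an explicit description whenever the topos is a functor category. Henry and Townsend \cite{ht} described all compact Hausdorff locales in such toposes. These explicit descriptions concern sites without nontrivial covers.

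\subsection{The Geometric Bohrification}

The poset $\CA$ does not record when two contexts are close to each other, and its construction does not commute with change of topos. Following work of Raynaud \cite{ray} in finite dimensions, Henry \cite{hen1} replaced it by a locale $\SA$ that classifies the commutative subalgebras of $A$. Over it lies a spectrum $\Sg\to\SA$, from which $\Sigma_{\ast}\to\CA$ is obtained by pullback. Henry determined the points of both locales. He left open whether $\SA$ is spatial \cite[Section 3]{hen1}.

\subsection{Results}

We strengthen the theorem of Wolters in the following ways.

\begin{itemize}
\item The explicit description extends to every unital commutative C*-algebra over every site, with one additional condition for the covers (Theorem \ref{site}).
\item The spectrum of a nonzero unital commutative C*-algebra in a topos $\E$ has enough points if and only if $\E$ has (Corollary \ref{iff}). It is then described by the characters of the stalks (Theorem \ref{space}).
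\item For every C*-algebra $A$, separable or not, $\SA$ and $\Sg$ are spatial (Theorems \ref{henry} and \ref{universal}).
\item For unital $A$, the locale $Z\times\Sg$ is spatial for every space $Z$ if and only if $A$ is scattered and all corners $(1-p)Ap$ are finite-dimensional (Theorem \ref{base}). This uses a necessary and sufficient condition that applies to any bundle of locales over a space (Theorem \ref{criterion}).
\item The spectrum of the Bohrification is spatial \emph{internally} if and only if all irreducible representations of $A$ have dimension at most two (Theorem \ref{internal}).
\end{itemize}

Section 2 treats spectra in an arbitrary topos. Section 3 is about change of base, and uses only locale theory. Section 4 applies both to the two kinds of Bohrification.

\section{Spectra in an Arbitrary Topos}

Subsection 2.1 computes the frame of the spectrum over a site. Subsection 2.2 decides when it has enough points, and Subsection 2.3 describes it in terms of these points.

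Let $\uY$ be a locale in a topos $\E$, with frame $L$. Its \textbf{external description} is a localic geometric morphism $f:\E[\uY]\to\E$. We use two standard facts \cite{jt,vic}; see also \cite[Section 2]{svw}.
\begin{enumerate}
\item[(F1)] For an object $c$ of $\E$, the frame $L(c)=\mathrm{Hom}(c,L)$ is the frame of subobjects of $f^{\ast}c$. These subobjects, as $c$ varies, generate $\E[\uY]$.
\item[(F2)] If $L$ is presented by generators and relations, the pullback of $\uY$ along a geometric morphism $g$ is presented by applying $g^{\ast}$ to the presentation. In particular, the points of $\E[\uY]$ over a point $p$ of $\E$ are the models in $\Set$ of the stalk of the presentation at $p$.
\end{enumerate}
A family of points is \textbf{sufficient} if its inverse image functors jointly reflect isomorphisms. A topos has \textbf{enough points} if it has such a family. For sheaves on a locale, this means that the locale is spatial.

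\subsection{The Spectrum over a Site}

Let $\uA$ be a unital commutative C*-algebra in $\E$. The following statements hold in the internal language \cite{bm,coq,cs,hls}. The spectrum $\uS$ is compact and completely regular, and the Gelfand transform is an isomorphism $\uA\cong C(\uS,\C)$. The frame $L=\Op\uS$ has generators $D_{a}$, $a\in\uA_{sa}$, and relations
\begin{equation}\label{rel}
\begin{gathered}
D_{1}=1,\qquad D_{a}\wedge D_{-a}=0,\qquad D_{-b^{2}}=0,\qquad D_{a+b}\leq D_{a}\vee D_{b},\\
D_{ab}=(D_{a}\wedge D_{b})\vee(D_{-a}\wedge D_{-b}),\qquad D_{a}\leq\textstyle\bigvee_{r\in\Q^{+}}D_{a-r}.
\end{gathered}
\end{equation}
Here $D_{a}$ is the open on which the transform of $a$ is positive. These opens form a basis. For $Q\subseteq\uA_{sa}$, we have $D_{a}\leq\bigvee_{b\in Q}D_{b}$ if and only if
\begin{equation}\label{cover}
\forall r\in\Q^{+}\ \exists n,m\in\N\ \exists b_{1},\dots,b_{m}\in Q:\quad (a-r)^{+}\leq n(b_{1}^{+}+\dots+b_{m}^{+}).
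\end{equation}

Now let $\E=\Sh(\mathcal{D},J)$ for a small site $(\mathcal{D},J)$, and let $d\in\mathcal{D}$. The Gelfand transform identifies $\uA(d)$ with the continuous complex functions on the locale with frame $L(d)$. The bounded ones form an ordinary commutative C*-algebra $A_{d}$, whose order agrees with the internal order. Every section of $\uA$ is locally bounded.

Write $\Sigma_{d}$ for the Gelfand spectrum of $A_{d}$. It has a basis of sets $\{a>0\}$, with $a\in A_{d}$ self-adjoint. An arrow $k:e\to d$ gives a continuous map $\rho_{k}:\Sigma_{e}\to\Sigma_{d}$. The restriction of a section $s$ along $k$ is written $sk$.

\begin{definition}\label{family}
An \textbf{open family} over $c\in\mathcal{D}$ assigns to each arrow $h:d\to c$ an open set $U_{h}\subseteq\Sigma_{d}$, subject to two conditions.
\begin{enumerate}
\item $\rho_{k}^{-1}(U_{h})\subseteq U_{hk}$ for every $k:e\to d$.
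\item If $O\subseteq\Sigma_{d}$ is open and $\rho_{k}^{-1}(O)\subseteq U_{hk}$ for all $k$ in some covering sieve on $d$, then $O\subseteq U_{h}$.
\end{enumerate}
Open families are ordered by componentwise inclusion.
\end{definition}

\begin{theorem}\label{site}
The frame $\Op\uS(c)$ is isomorphic to the poset of open families over $c$, naturally in $c$, by
\[
\Psi(u)_{h}=\bigcup\big\{\{a>0\}\mid a\in(A_{d})_{sa},\ D_{a}\leq uh\big\}.
\]
\end{theorem}

\begin{proof}
We first show that, for $a\in(A_{d})_{sa}$,
\begin{equation}\label{claim}
\{a>0\}\subseteq\Psi(u)_{h}\iff D_{a}\leq uh.
\end{equation}
Only the implication from left to right needs proof. For $r\in\Q^{+}$, the compact set $\{a\geq r\}$ is covered by finitely many sets $\{b_{i}>0\}$ with $D_{b_{i}}\leq uh$. On this compact set $\sum b_{i}^{+}$ is bounded away from zero. Hence $(a-r)^{+}\leq n\sum b_{i}^{+}$ for some $n$, and \eqref{cover} gives $D_{a}\leq uh$.

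Since $\rho_{k}^{-1}\{a>0\}=\{ak>0\}$, it follows from \eqref{claim} that $\Psi(u)$ is an open family. Indeed, condition 1 says that inequalities in $L$ are preserved by restriction, and condition 2 says that they can be checked on a cover. The map $\Psi$ is natural and monotone.

If $\Psi(u)\leq\Psi(v)$, then $D_{a}\leq uh$ implies $D_{a}\leq vh$ for all $h$ and all bounded $a$. As sections are locally bounded, this implication holds internally for all $a$. The $D_{a}$ form a basis, so $u\leq v$.

For surjectivity, let $U$ be an open family. By condition 1, the sets
\[
Q_{0}(h)=\{b\in(A_{d})_{sa}\mid\{b>0\}\subseteq U_{h}\}
\]
form a subpresheaf of $\uA_{sa}$ over $c$. Let $Q$ be the subsheaf it generates and put $u=\bigvee_{b\in Q}D_{b}\in L(c)$. Clearly $U\leq\Psi(u)$.

Conversely, suppose that $a\in(A_{d})_{sa}$ and $D_{a}\leq uh$, and fix $r\in\Q^{+}$. Applying sheaf semantics to \eqref{cover}, we find a covering sieve on $d$ such that, for each of its members $k$,
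\[
(ak-r)^{+}\leq n(b_{1}^{+}+\dots+b_{m}^{+})
\]
for some $n$ and some $b_{i}\in Q_{0}(hk)$. Thus $\rho_{k}^{-1}\{a>r\}\subseteq U_{hk}$. Condition 2 gives $\{a>r\}\subseteq U_{h}$. Since $r$ was arbitrary, $\{a>0\}\subseteq U_{h}$. Hence $\Psi(u)=U$.
\end{proof}

If $J$ is trivial, all sections are bounded and condition 2 is automatic. This is the case treated in \cite{svw}. If moreover $\mathcal{D}=\CA^{\mathrm{op}}$, $\uA$ is the Bohrification and $c=\C1$, the open families are the opens of $\Sigma_{\ast}$.

\subsection{Existence of Points}

The only property of the spectrum needed here is local compactness, meaning that its frame is internally a continuous lattice. Compact regular locales have this property \cite[C4.1]{ele}.

In $\Set$, locally compact locales are spatial by a theorem of Hofmann and Lawson \cite{hl}. Niefield \cite{nie} studied the corresponding comparison of locales and spaces over a base space, with separation assumptions on the base. The classical proof uses choice, so it cannot be carried out inside $\E$. We carry it out in the stalks. These need not be complete lattices, so we first isolate the part of the argument that does not use completeness.

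\begin{lemma}\label{prime}
Let $D$ be a bounded distributive lattice in $\Set$, with a relation $\prec$ such that:
\begin{enumerate}
\item $w\prec u$ implies $w\leq u$;
\item $w\prec u$ implies $w\prec t\prec u$ for some $t$;
\item $w\prec u\leq a\vee b$ implies $w\leq a'\vee b$ for some $a'\prec a$.
\end{enumerate}
Let $I$ be an ideal, and let $w\prec u$ with $w\notin I$. Then there is a prime filter $G$ that contains $u$, is disjoint from $I$, and is \textbf{rounded}: for every $a\in G$ there is an $a'\in G$ with $a'\prec a$.
\end{lemma}

\begin{proof}
Use condition 2 to choose $u=u_{0}\succ u_{1}\succ\cdots$ with $w\prec u_{n}$ for all $n$. This sequence is decreasing and avoids $I$. Let $I'\supseteq I$ be maximal among the ideals that avoid it. By distributivity, its complement $G$ is a prime filter.

Let $a\in G$. By maximality, $u_{n}\leq a\vee b$ for some $n$ and some $b\in I'$. Condition 3 gives $a'\prec a$ with $u_{n+1}\leq a'\vee b$. Since $u_{n+1}\notin I'$, we have $a'\in G$.
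\end{proof}

\begin{theorem}\label{points}
Let $\uY$ be a locally compact locale in $\E$, and let $g:\mathcal{G}\to\E$ be a geometric morphism. If $P$ is a sufficient family of points of $\mathcal{G}$, then the points of $\mathcal{G}\times_{\E}\E[\uY]$ lying over members of $P$ are sufficient.
\end{theorem}

\begin{proof}
The way-below relation $\ll$ on $L=\Op\uY$ satisfies the conditions of Lemma \ref{prime} internally. Condition 2 is the interpolation property. Condition 3 holds because $a\vee b$ is the directed join of the elements $a'\vee b$ with $a'\ll a$. The conditions are geometric, so they also hold for $D=g^{\ast}L$ with the inverse image $\prec$ of $\ll$, and for all stalks of $(D,\prec)$.

A lattice homomorphism $\phi$ from $L$ to a frame preserves directed joins exactly when $\phi(a)\leq\bigvee_{w\ll a}\phi(w)$ for all $a$. This gives a presentation of $L$. Let $f:\mathcal{F}\to\mathcal{G}$ be the pullback in the statement. By (F2), its internal frame $L'$ is presented by a lattice homomorphism $a\mapsto[a]$ on $D$ and the relations
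\begin{equation}\label{round}
[a]\leq\bigvee_{w\prec a}[w].
\end{equation}
The points of $\mathcal{F}$ over $p\in P$ are therefore the rounded prime filters of $p^{\ast}D$.

For an object $c$ of $\mathcal{G}$ and $u\in L'(c)$, define
\[
I_{u}=\{(x,a)\in c\times D\mid[a]\leq u(x)\}.
\]
Internally, the fibre of $I_{u}$ over $x$ is an ideal, and $u(x)$ is the join of the corresponding generators. For $x\in p^{\ast}c$, let $I_{u}(p,x)$ be the fibre of $p^{\ast}I_{u}$ over $x$. It is an ideal of $p^{\ast}D$. As a subobject of $f^{\ast}c$, the open $u$ is defined by the geometric formula stating that the generic prime filter meets the fibre of $f^{\ast}I_{u}$. So if $q$ is the point given by $p$ and a filter $G$, then
\begin{equation}\label{member}
x\in q^{\ast}u\iff G\cap I_{u}(p,x)\neq\emptyset.
\end{equation}

Suppose that $u,v\in L'(c)$ satisfy $q^{\ast}u\subseteq q^{\ast}v$ for all $q$ over $P$. Let $a\in I_{u}(p,x)$ and $w\prec a$. If $w\notin I_{v}(p,x)$, Lemma \ref{prime} gives a rounded prime filter containing $a$ and missing $I_{v}(p,x)$. This contradicts \eqref{member}. Thus the geometric sequent
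\[
(x,a)\in I_{u}\ \wedge\ w\prec a\ \vdash\ (x,w)\in I_{v}
\]
holds at every $p\in P$, and hence in $\mathcal{G}$. By \eqref{round}, $u\leq v$.

The points over $P$ therefore separate the subobjects of each $f^{\ast}c$. By (F1), any proper subobject in $\mathcal{F}$ pulls back to a proper inclusion between two such subobjects, so it is detected by one of these points. Applying this to the image and the diagonal of an arrow shows that the points jointly reflect isomorphisms.
\end{proof}

\begin{corollary}\label{iff}
\begin{enumerate}
\item For a locally compact locale $\uY$ in $\E$, the topos $\E[\uY]$ has enough points if and only if its image in $\E$ has enough points.
\item Let $\uS$ be the spectrum of a unital commutative C*-algebra in $\E$ in which $0\neq1$ holds internally. Then $\E[\uS]$ has enough points if and only if $\E$ has enough points.
\end{enumerate}
\end{corollary}

\begin{proof}
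Let $\E'\subseteq\E$ be the image. Then $\E[\uY]\simeq\E'\times_{\E}\E[\uY]$, so one direction of the first claim is Theorem \ref{points}. For the other, a surjection carries a sufficient family of points to a sufficient family.

For the second claim we show that $\E[\uS]\to\E$ is surjective, that is, that the frame map $\underline{\Omega}\to L$ is injective. We argue internally. It suffices to show that a truth value $\psi$ which is sent to $1$ holds. The directed set $\{0\}\cup\{1\mid\psi\}$ then has join $1$. By compactness, either $\psi$ holds or $0=1$ in $L$. In the second case $C(\uS,\C)$ is the zero algebra, which is excluded.
\end{proof}

The second statement holds, with the same proof, for Henry's localic C*-algebras \cite{hen2}. The first also covers algebras without unit, whose spectra are locally compact \cite{hen3}. Closed subtoposes \cite[Theorem 4.2.1]{dr} are another special case of Theorem \ref{points}. The theorem does not extend from locally compact locales to exponentiable toposes, since Marqu\`es \cite{mar} has given a nontrivial locally finitely presentable topos without points.

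\subsection{The Spectrum as a Space}

We return to a unital commutative C*-algebra $\uA$ in $\E$. For a point $p$ of $\E$, let $\Sigma_{p}$ be the set of unital ring homomorphisms $p^{\ast}\uA_{sa}\to\R$.

\begin{theorem}\label{space}
Let $P$ be a sufficient set of points of $\E$, and let $c$ be an object of $\E$. On the set of triples $(p,x,\lambda)$ with $p\in P$, $x\in p^{\ast}c$ and $\lambda\in\Sigma_{p}$, the subsets
\[
B_{Q}=\{(p,x,\lambda)\mid\lambda(a)>0\text{ for some }a\text{ with }(x,a)\in p^{\ast}Q\},\qquad Q\subseteq c\times\uA_{sa},
\]
form a topology, isomorphic to $\Op\uS(c)$.

In particular, if $\E=\Sh(X)$ for any topological space $X$, the external spectrum is the locale of the space $\coprod_{x\in X}\Sigma_{x}$ with basic opens
\[
\{(x,\lambda)\mid x\in W,\ \lambda(a_{x})>0\},\qquad W\in\Op X,\quad a\in\uA_{sa}(W).
\]
\end{theorem}

\begin{proof}
For $\lambda\in\Sigma_{p}$, interpreting $D_{a}$ as the statement $\lambda(a)>0$ gives a model of \eqref{rel}, and hence a point $q_{\lambda}$ over $p$. Conversely, evaluating Gelfand transforms at a point $q$ over $p$ gives a $\lambda\in\Sigma_{p}$ such that $q$ lies in $D_{a}$ exactly when $\lambda(a)>0$. Then $q=q_{\lambda}$.

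Inverse image functors preserve unions and finite intersections, so
\[
u\mapsto\{(p,x,\lambda)\mid x\in q_{\lambda}^{\ast}u\}
\]
is a frame map from $\Op\uS(c)$ to the power set of the set of triples. It is injective by Theorem \ref{points}. It sends the open $x\mapsto\bigvee_{(x,a)\in Q}D_{a}$ to $B_{Q}$, and every open has this form because the $D_{a}$ are a basis. For the last statement take $P=X$ and $c=1$.
\end{proof}

\section{Change of Base}

Let $X$ be a sober space. Call a locale map $f:Y\to X$ \textbf{stably spatial} if $Z\times_{X}Y$ is spatial for every continuous map $Z\to X$ from a space $Z$. By Theorem \ref{points}, internal local compactness implies this property. In this section we find the exact condition. When $X$ is a point and $Y$ is a completely regular space, the answer is due to Isbell \cite{isb2}: every nonempty closed subset of $Y$ must be locally compact somewhere. Plewe \cite{ple} characterised spatiality of individual products by a game. We allow any base space and assume no further separation axioms.

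For opens $U,U'$ of a locale, let $U\setminus U'$ denote the intersection of $U$ with the closed complement of $U'$. Such sublocales are called \textbf{locally closed}, and $U\setminus U'$ is nonempty exactly when $U\nleq U'$. Two facts follow at once. A locale is spatial if and only if each nonempty locally closed sublocale has a point. The preimage of a nonempty locally closed sublocale under a surjection is nonempty.

\begin{definition}
Let $V\in\Op Y$ and $W\in\Op X$. A sublocale $S\subseteq V\cap f^{-1}W$ is \textbf{bounded in $V$ over $W$} if the following holds. For every $x\in W$ and every family $\mathcal{U}$ of opens of $Y$ covering the points of $V$ over $x$, there are an open neighbourhood $N$ of $x$ and a finite $\mathcal{U}_{0}\subseteq\mathcal{U}$ with
\[
S\cap f^{-1}N\subseteq\bigvee\mathcal{U}_{0}.
\]
\end{definition}

\begin{theorem}\label{criterion}
For a locale map $f:Y\to X$ to a sober space, the following are equivalent:
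\begin{enumerate}
\item $f$ is stably spatial.
\item $Z\times_{X}Y$ is spatial for every Hausdorff space $Z$ over $X$.
\item For every $V\in\Op Y$, every nonempty sublocale $T\subseteq V$ has a nonempty locally closed sublocale that is bounded in $V$ over some $W\in\Op X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

Assume (3). Let $g:Z\to X$ be given, where we may take $Z$ sober, and let $M$ be a nonempty locally closed sublocale of $Z\times_{X}Y$. We must find a point of $M$. Open rectangles form a basis. After shrinking $M$ and $Z$, we may therefore assume that $M$ is closed in $Z\times_{X}V$ for some open $V$.

Apply (3) to the image $T$ of $M$ in $V$, obtaining $S$ and $W$. The preimage $M'\subseteq M$ of $S$ is nonempty and lies over $g^{-1}W$. The closure of its image in the space $g^{-1}W$ is nonempty, so it has a point $z$. The part of $M'$ over any neighbourhood of $z$ is then nonempty. Put $x=g(z)$.

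Suppose that $M$ has no points. For each point $v$ of $V$ over $x$, choose an open rectangle $N_{v}\times_{X}U_{v}$ containing $(z,v)$ and disjoint from $M$. Boundedness gives $N\ni x$ and $v_{1},\dots,v_{m}$ with $S\cap f^{-1}N\subseteq\bigvee_{j}U_{v_{j}}$. The part of $M'$ over $g^{-1}N\cap\bigcap_{j}N_{v_{j}}$ is covered by the corresponding rectangles, so it is empty. This contradiction proves (1).

Finally, suppose that (3) fails for $V$ and $T$. We construct a counterexample to (2) in four steps.

\emph{Step 1: a Boolean locale over $T$.} Let $K$ be the set of prime filters of $\Op T$, and put $[u]=\{F\in K\mid u\in F\}$. The sets $[u]\setminus[u']$ form a basis of closed open sets for a compact Hausdorff topology on $K$, the patch topology. Such a set is nonempty exactly when $u\nleq u'$. For an open $U$ of $Y$ we abbreviate $[U\cap T]$ to $[U]$.

Let $B\subseteq K$ be the sublocale whose frame consists of the regular open sets. It is nonempty. The map $u\mapsto[u]$ from $\Op T$ to $\Op B$ preserves finite meets. It also preserves joins. Indeed, suppose that $[u]\setminus[u']$ lies in $[\bigvee u_{i}]$ and misses every $[u_{i}]$. Then $u\leq u'\vee\bigvee u_{i}$ and $u\wedge u_{i}\leq u'$ for all $i$, so $u\leq u'$. Hence $\bigcup[u_{i}]$ is dense in $[\bigvee u_{i}]$.

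We obtain a locale map $y:B\to T\subseteq V$. The inclusion of $B$ and the map $fy$ give $\beta:B\to K\times X$, with
\[
\beta^{-1}(k\times N)=k\cap[f^{-1}N]
\]
for $k\subseteq K$ closed and open and $N\in\Op X$. The locale $K\times X$ is the topological product, since it is spatial by Theorem \ref{points}.

\emph{Step 2: a subspace of $K\times X$.} Let $Z$ be the subspace of pairs $(F,x)$ such that
\begin{itemize}
\item $F\in[f^{-1}N]$ for every open neighbourhood $N$ of $x$;
\item every point of $V$ over $x$ has an open neighbourhood $U$ with $F\notin[U]$.
\end{itemize}
We claim that $k\times W$ meets $Z$ whenever $k=[u]\setminus[u']$ is nonempty and contained in $[f^{-1}W]$.

The sublocale $S=u\setminus u'$ of $T$ is nonempty and contained in $f^{-1}W$. By assumption it is not bounded in $V$ over $W$. Let $x\in W$ and $\mathcal{U}$ witness this. For $N\ni x$ open and $\mathcal{U}_{0}\subseteq\mathcal{U}$ finite, the closed sets
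\[
\big(k\cap[f^{-1}N]\big)\setminus\big[\textstyle\bigvee\mathcal{U}_{0}\big]
\]
are nonempty and form a downward directed family. By compactness they have a common element $F$. Then $(F,x)\in Z$, proving the claim.

\emph{Step 3: $\beta$ factors through the locale of $Z$.} We must show that $\beta^{-1}G\leq\beta^{-1}G'$ for opens $G,G'$ of $K\times X$ with $G\cap Z\subseteq G'$. We may assume that $G=k_{0}\times W$, with $k_{0}$ closed and open.

If the inequality fails, some nonempty basic set $k\subseteq k_{0}\cap[f^{-1}W]$ is disjoint from the regular open set $\beta^{-1}G'$. Step 2 gives $(F,x)\in Z\cap(k\times W)\subseteq G'$. Choose a basic neighbourhood $k_{1}\times N\subseteq G'$ of $(F,x)$. Then $F\in k_{1}\cap[f^{-1}N]\subseteq\beta^{-1}G'$, although $F\in k$. This is a contradiction.

\emph{Step 4: a sublocale without points.} Let $M$ be the closure of the image of $(\beta,y):B\to Z\times_{X}V$. It is nonempty. It has no point $((F,x),v)$ with $(F,x)\in Z$. To see this, choose $U\ni v$ with $F\notin[U]$. The rectangle determined by $K\setminus[U]$ and $U$ contains the point and has empty preimage in $B$, so it misses $M$.

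Since $Z$ need not be sober, its locale may have further points. We remove this difficulty by covering $Z$ with a Hausdorff space, a device going back to Shimrat \cite{shi}. Let $H$ be the countable topological power of the discrete set $Z$. In the topological product of $Z$ and $H$, let
\[
Z'=\{(z,h)\mid h\text{ is eventually equal to }z\}.
\]
The projection to $H$ is injective, so $Z'$ is Hausdorff. For each $z$, the sequences eventually equal to $z$ are dense in $H$. Hence $Z'\to Z$ is an open surjection.

Open surjections of locales are stable under pullback \cite{jt}. The preimage of $M$ in $Z'\times_{X}V$ is therefore nonempty. It is locally closed in $Z'\times_{X}Y$. It has no points, because every point of the locale $Z'$ lies over an element of $Z$. Thus (2) fails.
\end{proof}

We will use the following consequence.

\begin{corollary}\label{test}
Let $Y$ be a sober space such that $Z\times Y$ is spatial for every space $Z$. Let $V\subseteq Y$ be open, and let $\gamma:M\to V$ be a continuous map from a nonempty space. Then there is a nonempty open $G\subseteq M$ such that every open cover of $V$ has a finite subfamily whose preimages cover a dense subset of $G$.
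\end{corollary}

\begin{proof}
Let $B\subseteq M$ be the sublocale of regular open sets, and let $T$ be its image in $V$. Apply Theorem \ref{criterion}, with $X$ a point, to find a nonempty locally closed $S\subseteq T$ that is bounded in $V$. Its preimage in the Boolean locale $B$ is nonempty and open, so it is given by a nonempty regular open $G\subseteq M$. If $S$ lies in an open set $U$, then $G$ lies in the closure of $\gamma^{-1}U$.
\end{proof}

\section{Bohrification}

Subsection 4.1 proves that the geometric Bohrification is spatial, and Subsection 4.2 decides when this remains true over every base space. In Subsection 4.3 we consider the internal points of the original spectrum. Unless stated otherwise, $A$ is a nonzero unital C*-algebra in $\Set$.

\subsection{Spatiality of the Geometric Spectrum}

We recall the construction of \cite{hen1}. The algebra $A$ is regarded as a complete metric locale. In $\Set$ such locales are spatial \cite{isb1,hen2}, so $A$ and its finite powers are the usual spaces with the norm topology.

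The locale $\SA$ classifies the commutative unital sub-C*-locales of $A$. These are locally positive and fibrewise closed, and $\SA$ is a sublocale of the lower power locale of $A$. Its frame is generated by opens $\Diamond U$, $U\in\Op A$, where $\Diamond U$ states that the generic subalgebra has positive intersection with $U$. The map $U\mapsto\Diamond U$ preserves all joins. The points of $\SA$ are the contexts, and $C$ lies in $\Diamond U$ exactly when $C\cap U\neq\emptyset$.

\begin{lemma}\label{diamond}
The following relations hold in $\Op\SA$.
\begin{enumerate}
\item If a noncommutative $\ast$-polynomial with complex coefficients maps $U_{1}\times\dots\times U_{n}$ into $V$, then $\Diamond U_{1}\wedge\dots\wedge\Diamond U_{n}\leq\Diamond V$.
\item If no element of $U$ commutes with an element of $V$, then $\Diamond U\wedge\Diamond V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each hypothesis is an inclusion between opens of a finite power of $A$, so it remains true after pullback to $\Sh(\SA)$. Let $B$ be the generic subalgebra there. A finite product of positive, locally positive locales is positive, and so is any locale that receives a map from a positive one.

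In the first case the polynomial maps $\prod_{i}(B\cap U_{i})$ to $B\cap V$, which gives the inequality. In the second case the commutator maps $(B\cap U)\times(B\cap V)$ both into $\{0\}$ and into $A\setminus\{0\}$. This product is therefore empty, so its factors cannot both be positive.
\end{proof}

The next proof uses shrinking open sets, as in the Baire-type argument for countably presented locales \cite{fg}. No countability assumption is needed, because only finitely many elements of $A$ have to be constructed.

\begin{theorem}\label{henry}
The locale $\SA$ is spatial. It is the set of contexts with the topology generated by the sets $\{C\mid C\cap U\neq\emptyset\}$, $U\in\Op A$. Its opens are already separated by the finitely generated contexts.
\end{theorem}

\begin{proof}
Let $G\nleq H$ in $\Op\SA$. Since $G$ is a join of finite meets of generators, there are opens $U_{1}^{0},\dots,U_{n}^{0}$ of $A$ such that $b_{0}=\bigwedge_{i}\Diamond U_{i}^{0}$ satisfies $b_{0}\leq G$ and $b_{0}\nleq H$.

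We choose opens $U_{i}^{k}$ recursively, so that $U_{i}^{k+1}$ has diameter at most $2^{-k}$, its closure lies in $U_{i}^{k}$, and
\[
b_{k}=\Diamond U_{1}^{k}\wedge\dots\wedge\Diamond U_{n}^{k}\nleq H
\]
for all $k$. This is possible because each $U_{i}^{k}$ is the union of the opens meeting the first two requirements. As $\Diamond$ preserves joins, $b_{k}$ is the join of the resulting candidates for $b_{k+1}$, and one of these is not below $H$.

Since $b_{k}\neq0$, all $U_{i}^{k}$ are nonempty. By completeness of $A$, the intersection $\bigcap_{k}U_{i}^{k}$ consists of one element $a_{i}$. If $a_{i}$ and $a_{j}$ did not commute, Lemma \ref{diamond}(2) would give $b_{k}=0$ for large $k$. By Lemma \ref{diamond}(1) we have $\Diamond U\leq\Diamond\{a^{\ast}\mid a\in U\}$, so the same argument shows that $a_{i}^{\ast}$ commutes with $a_{j}$, also for $i=j$. Thus
\[
C=C^{\ast}(1,a_{1},\dots,a_{n})
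\]
is a context. It lies in $b_{0}$, and hence in $G$.

Suppose that $C$ lies in $H$. Then there are opens $V_{1},\dots,V_{m}$ meeting $C$ with $\bigwedge_{j}\Diamond V_{j}\leq H$. Each $V_{j}$ contains $P_{j}(a_{1},\dots,a_{n})$ for some $\ast$-polynomial $P_{j}$. For large $k$, every $P_{j}$ maps $U_{1}^{k}\times\dots\times U_{n}^{k}$ into $V_{j}$. Lemma \ref{diamond}(1) gives $b_{k}\leq H$, a contradiction. So $C$ lies in $G$ but not in $H$.
\end{proof}

The spectrum of the generic subalgebra is a compact regular locale in $\Sh(\SA)$. Its external description is a proper map $\pi:\Sg\to\SA$. The locale $\Sg$ classifies pairs consisting of a subalgebra and a character of it, and the fibre over a context $C$ is $\Sigma_{C}$ \cite{hen1,hen2}.

\begin{theorem}\label{universal}
The locale $\Sg$ is spatial. It is the set of pairs $(C,\lambda)$, with $C\in\CA$ and $\lambda\in\Sigma_{C}$, with the topology generated by the sets
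\[
\langle U,O\rangle=\{(C,\lambda)\mid\lambda(a)\in O\text{ for some }a\in C\cap U\},\qquad U\in\Op A,\quad O\in\Op\C.
\]
For any locale map $Z\to\SA$, the pullback of $\Sg$ to $Z$ is spatial if and only if $Z$ is spatial.
\end{theorem}

\begin{proof}
The pullback to $Z$ is the spectrum of a nonzero unital commutative C*-locale in $\Sh(Z)$. So the last statement follows from Corollary \ref{iff} and the remark after it. Together with Theorem \ref{henry}, it shows that $\Sg$ is spatial.

For the generic pair $(B,\chi)$, positivity of $B\cap U\cap\chi^{-1}O$ defines an open of $\Sg$. Its points form the set $\langle U,O\rangle$, since positivity of a locally positive locale commutes with pullback. These sets are therefore open. They include the sets $\pi^{-1}\Diamond U=\langle U,\C\rangle$.

Let $G$ be any open neighbourhood of $(C,\lambda)$. For each $\mu\neq\lambda$ in $\Sigma_{C}$, choose $a\in C$ with $\lambda(a)=0$ and $\mu(a)=1$. Let $U$ be the open ball of radius $1/8$ about $a$, and put
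\[
G_{\mu}=\langle U,\{|z|<1/4\}\rangle,\qquad H_{\mu}=\langle U,\{|z-1|<1/4\}\rangle.
\]
These are neighbourhoods of $(C,\lambda)$ and $(C,\mu)$. They are disjoint because characters are contractive.

The compact fibre $\Sigma_{C}$ is covered by $G$ and finitely many $H_{\mu_{j}}$. Since $\pi$ is proper, the union of these opens contains $\pi^{-1}N$ for some basic neighbourhood $N$ of $C$ \cite[C3.2]{ele}. Hence
\[
(C,\lambda)\in\pi^{-1}N\cap\bigcap_{j}G_{\mu_{j}}\subseteq G,
\]
so the sets $\langle U,O\rangle$ generate the topology.
\end{proof}

Taking for $Z$ the poset $\CA$ with its Alexandrov topology gives back the spatiality theorem of \cite{wol}.

Henry also defines a version for an arbitrary C*-algebra and arbitrary commutative subalgebras, with no units required. Both locales are spatial in that version too. In Lemma \ref{diamond} and Theorem \ref{henry}, use polynomials without constant term and the algebra $C^{\ast}(a_{1},\dots,a_{n})$. The spectrum is internally locally compact \cite{hen3}, so Theorem \ref{points} applies.

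\subsection{The Geometric Spectrum over a Base Space}

Henry's construction commutes with pullback. If it is carried out in $\Sh(Z)$ for the constant bundle with fibre $A$, the external spectrum is $Z\times\Sg$. In view of Section 2, one might expect this locale to be spatial for every space $Z$. We now show that this holds only for a small class of algebras.

Recall that $A$ is \textbf{scattered} if every self-adjoint element has countable spectrum. We also need the usual chart for the space of projections.

\begin{lemma}\label{chart}
The space of projections of $A$ is locally compact at $p$ if and only if $(1-p)Ap$ is finite-dimensional.
\end{lemma}

\begin{proof}
For $x\in(1-p)Ap$ and a projection $q$ with $\|q-p\|<1$, put
\[
r(x)=(p+x)(p+x^{\ast}x)^{-1}(p+x)^{\ast},\qquad s(q)=(1-p)qp\,(pqp)^{-1},
\]
with inverses taken in $pAp$. Then $r(x)$ is a projection, and $s(r(x))=x$ whenever $\|r(x)-p\|<1$.

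The projection $r=r(s(q))=qp(pqp)^{-1}pq$ satisfies $r\leq q$ and $rp=qp$. So the projection $q-r=(q-r)(q-p)$ has norm less than one, and $r=q$. Thus a neighbourhood of $p$ in the space of projections is homeomorphic to a neighbourhood of $0$ in the Banach space $(1-p)Ap$.
\end{proof}

\begin{theorem}\label{base}
The following are equivalent:
\begin{enumerate}
\item $Z\times\Sg$ is spatial for every space $Z$.
\item $Z\times\SA$ is spatial for every space $Z$.
\item $\SA$ is locally compact.
\item $A$ is scattered, and $(1-p)Ap$ is finite-dimensional for every projection $p\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (2) are equivalent by the last part of Theorem \ref{universal}, and (3) implies (2) by Theorem \ref{points}.

Assume (4), and let $V$ be an open neighbourhood of a context $C$. Since $A$ is scattered, $C$ is the closed span of its projections. Hence there are projections $p_{1},\dots,p_{n}\in C$ and an $\epsilon\in(0,1)$ such that a context lies in $V$ whenever it contains projections $q_{i}$ with $\|q_{i}-p_{i}\|\leq\epsilon$ for all $i$. By Lemma \ref{chart}, for small $\epsilon$ the set $K$ of commuting tuples of such projections is compact.

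Let $Q\subseteq V$ be the set of contexts containing a tuple from $K$. The map $(q_{i})\mapsto C^{\ast}(1,q_{1},\dots,q_{n})$ is continuous, because polynomials are continuous. The set $Q$ is the upward closure of the image of $K$. Opens are upward closed, so $Q$ is compact. If a context contains an element within $\epsilon/4$ of $p_{i}$, functional calculus on the real part of that element gives a projection within $\epsilon$ of $p_{i}$. So $Q$ is a neighbourhood of $C$. This proves (3).

Now assume (2). Let $M\subseteq A_{sa}$ be nonempty, and let $U\subseteq A$ be an open set meeting $C^{\ast}(1,g)$ for every $g\in M$. The map $g\mapsto C^{\ast}(1,g)$ from $M$ to $\Diamond U$ is continuous. For $\delta>0$, cover $\Diamond U$ by applying $\Diamond$ to the $\delta$-balls centred in $U$. Corollary \ref{test} gives the following statement.
\begin{itemize}
\item[$(\ast)$] There is a nonempty relatively open $G\subseteq M$ such that, for every $\delta>0$, there is a finite $\Phi\subseteq U$ with $\dist(\Phi,C^{\ast}(1,g))<\delta$ for a dense set of $g\in G$.
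\end{itemize}
We apply it twice.

\emph{The corners are finite-dimensional.} Let $p\neq0,1$ be a projection. Take for $M$ its unitary orbit, and let $U=\{a\mid\dist(a,\C1)>1/4\}$. For $e\in M$ we have $\dist(\alpha+\beta e,\C1)=|\beta|/2$, so $M\subseteq U$.

Let $G$ be as in $(\ast)$, and let $\delta<1/8$. If $a\in\Phi$ and $\|a-\alpha-\beta e\|<\delta$, then $|\beta|>1/4$. Hence $e$ is within $4\delta$ of the span of $1$ and $\Phi$. The bounded set $G$ thus lies arbitrarily close to finite-dimensional subspaces, so it is totally bounded.

Fix $e\in G$. Projections near $e$ are unitarily equivalent to $e$, so a small closed ball about $e$ in the space of projections lies in $G$. This ball is complete and totally bounded, hence compact. By Lemma \ref{chart}, $(1-e)Ae$ is finite-dimensional, and so is $(1-p)Ap$.

\emph{The algebra is scattered.} An uncountable compact subset of $\R$ maps continuously onto $[0,1]$. So if $A$ is not scattered, it has a context isomorphic to $C[0,1]$. The contexts contained in it form a closed subspace of $\SA$, homeomorphic to $\mathcal{S}(C[0,1])$. Property (2) passes to closed subspaces, so we may assume that $A=C[0,1]$.

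Take
\[
M=\{g\in A_{sa}\mid g(0)\neq g(1)\},\qquad U=\{a\in A\mid|a(0)-a(1)|>1\}.
\]
The set $G$ in $(\ast)$ contains an open ball of $A_{sa}$, say with centre $g_{0}$ and radius $\epsilon$. Choose $N$ such that $|g_{0}(s)-g_{0}(t)|<\epsilon/4$ for $|s-t|\leq1/N$. Put $t_{j}=j/N$ and $\delta=1/(4N)$, and let $\Phi$ be as in $(\ast)$. Choose $\theta\in(0,1/N)$ such that $|a(s)-a(t)|<\delta$ whenever $a\in\Phi$ and $|s-t|\leq\theta$.

Let $G'$ consist of those $g$ in the ball which, for every $j=1,\dots,N$, take values both strictly above and strictly below $g_{0}(t_{j})$ on each of the intervals
\[
[t_{j-1},t_{j-1}+\theta],\qquad[t_{j}-\theta,t_{j}].
\]
This set is open. It is nonempty, since it contains $t\mapsto g_{0}(t)+\frac{\epsilon}{2}\sin(2\pi t/\theta)$. By $(\ast)$ there are $g\in G'$, $a\in\Phi$ and $b\in C^{\ast}(1,g)$ with $\|a-b\|<\delta$.

The function $g$ takes the value $g_{0}(t_{j})$ at a point of each of the two intervals. The values of $b$ at these two points agree. Hence $|a(t_{j-1})-a(t_{j})|<4\delta$. Summing over $j$ gives $|a(0)-a(1)|<1$, contradicting $a\in U$. This proves (4).
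\end{proof}

Condition (4) holds for finite-dimensional algebras, for commutative scattered algebras, and for the unitisation of any $c_{0}$-sum of matrix algebras. It fails for $C[0,1]$. It also fails for the bounded operators and for the unitised compact operators on an infinite-dimensional Hilbert space. Whenever it fails, Theorem \ref{criterion} provides a Hausdorff space $Z$ for which $Z\times\Sg$ is not spatial.

\subsection{Internal Spatiality}

We return to the spectrum $\uS$ of the Bohrification in $[\CA,\Set]$. Call it \textbf{internally spatial} if the frame map from $\Op\uS$ to the power object of its object of points is monic. By \eqref{rel}, a point at stage $C$ is a family $s=(s_{C'})_{C'\supseteq C}$ of characters $s_{C'}\in\Sigma_{C'}$, compatible with restriction. It belongs to an open $U$ exactly when $(C,s_{C})\in U$.

The Kochen--Specker theorem is known to exclude global points for many algebras \cite{hls}. Applied at all stages, it gives an exact criterion for internal spatiality.

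\begin{theorem}\label{internal}
The locale $\uS$ is internally spatial if and only if every irreducible representation of $A$ has dimension at most two.
\end{theorem}

\begin{proof}
Assume the bound on dimensions. It suffices to show that every $\lambda\in\Sigma_{C}$ equals $s_{C}$ for some point $s$ at stage $C$.

Let $B$ be the commutant of $C$ in $A$. Extend $\lambda$ to a pure state of $B$. In the associated irreducible representation $\rho$, the central subalgebra $C$ acts through $\lambda$. This representation is contained in the restriction of an irreducible representation of $A$ \cite[4.1.8]{ped}, so $\rho(B)=M_{n}(\C)$ with $n\leq2$. Choose a character $v_{D}$ of each context $D$ of $M_{n}(\C)$. These choices are compatible, since every proper inclusion of contexts starts at $\C1$. Then $s_{C'}=v_{\rho(C')}\circ\rho|_{C'}$ is the required point.

Conversely, suppose that $A$ has an irreducible representation of dimension at least three. We use the usual argument for Glimm's lemma. By Kadison's transitivity theorem, some C*-subalgebra of $A$ has $M_{3}(\C)$ as a quotient. The cone over $M_{3}(\C)$ is projective \cite{lor}, so evaluation at $1$ lifts to a $\ast$-homomorphism
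\[
\phi:C_{0}((0,1])\otimes M_{3}(\C)\to A
\]
with $h=\phi(t\otimes1)\neq0$. Here $t$ is the identity function. Put $C=C^{\ast}(1,h)$ and $O=\{\lambda\in\Sigma_{C}\mid\lambda(h)>0\}$, a nonempty open set.

Suppose that a point $s$ at stage $C$ has $s_{C}\in O$. For a projection $e\in M_{3}(\C)$, define
\[
m(e)=s_{C'}(\phi(t\otimes e))/s_{C}(h),
\]
where $C'$ is any context containing $h$ and $\phi(t\otimes e)$. By compatibility, the value does not depend on $C'$. Since $\phi(t\otimes e)^{2}=h\phi(t\otimes e)$, we have $m(e)\in\{0,1\}$. Also $m(e_{1})+m(e_{2})+m(e_{3})=1$ for orthogonal projections with sum $1$. The Kochen--Specker theorem \cite{ks} says that no such function exists.

Now let $U=\{(C',\lambda')\mid C'\supseteq C,\ \lambda'|_{C}\in O\}$, and let $V$ be $U$ with $\{C\}\times O$ removed. These are distinct opens of $\Sigma_{\ast}$. By the previous paragraph they contain the same points at every stage. So $\uS$ is not internally spatial.
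\end{proof}

\section{Summary}

The description of the Bohr spectrum by compatible open sets of characters holds over every site, once a condition for covers is added (Theorem \ref{site}). For a nonzero unital commutative C*-algebra, the spectrum has enough points exactly when the ambient topos has (Corollary \ref{iff}).

For the geometric Bohrification the base itself had to be shown spatial. It is spatial for every C*-algebra (Theorem \ref{henry}), and so is the universal spectrum over it (Theorem \ref{universal}). Two stronger forms of spatiality restrict the algebra. Spatiality over every base space is characterised in Theorem \ref{base}, and internal spatiality of the original spectrum in Theorem \ref{internal}.

Theorem \ref{criterion} is stated for bundles over spaces, and we have not formulated a version over arbitrary toposes. It applies to the geometric Bohrification of any bundle of C*-algebras over a space, but we have translated it into a condition on the algebras only for constant bundles.

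\begin{thebibliography}{99}

\bibitem{bm} B. Banaschewski and C.J. Mulvey. A globalisation of the Gelfand duality theorem. \emph{Ann. Pure Appl. Logic} 137 (2006), 62--103.

\bibitem{coq} T. Coquand. About Stone's notion of spectrum. \emph{J. Pure Appl. Algebra} 197 (2005), 141--158.

\bibitem{cs} T. Coquand and B. Spitters. Constructive Gelfand duality for C*-algebras. \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 339--344.

\bibitem{dr} I. Di Liberti and M. Rogers. Topoi with enough points. arXiv:2403.15338.

\bibitem{fg} M.P. Fourman and R.J. Grayson. Formal spaces. In \emph{The L.E.J. Brouwer Centenary Symposium}, North-Holland, 1982, 107--122.

\bibitem{hen1} S. Henry. A geometric Bohr topos. arXiv:1502.01896.

\bibitem{hen2} S. Henry. Localic metric spaces and the localic Gelfand duality. \emph{Adv. Math.} 294 (2016), 634--688.

\bibitem{hen3} S. Henry. Constructive Gelfand duality for non-unital commutative C*-algebras. arXiv:1412.2009.

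\bibitem{ht} S. Henry and C. Townsend. Compact Hausdorff locales in presheaf toposes. arXiv:2208.04228.

\bibitem{hls} C. Heunen, N.P. Landsman and B. Spitters. A topos for algebraic quantum theory. \emph{Comm. Math. Phys.} 291 (2009), 63--110.

\bibitem{hlsw} C. Heunen, N.P. Landsman, B. Spitters and S. Wolters. The Gelfand spectrum of a noncommutative C*-algebra: a topos-theoretic approach. \emph{J. Aust. Math. Soc.} 90 (2011), 39--52.

\bibitem{hl} K.H. Hofmann and J.D. Lawson. The spectral theory of distributive continuous lattices. \emph{Trans. Amer. Math. Soc.} 246 (1978), 285--310.

\bibitem{isb1} J. Isbell. Atomless parts of spaces. \emph{Math. Scand.} 31 (1972), 5--32.

\bibitem{isb2} J. Isbell. Product spaces in locales. \emph{Proc. Amer. Math. Soc.} 81 (1981), 116--118.

\bibitem{ele} P.T. Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.

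\bibitem{jt} A. Joyal and M. Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.} 51 (1984), no. 309.

\bibitem{ks} S. Kochen and E.P. Specker. The problem of hidden variables in quantum mechanics. \emph{J. Math. Mech.} 17 (1967), 59--87.

\bibitem{lor} T.A. Loring. \emph{Lifting Solutions to Perturbing Problems in C*-Algebras}. American Mathematical Society, 1997.

\bibitem{mar} J. Marqu\`es. Atomic toposes with co-well-founded categories of atoms. arXiv:2406.14346.

\bibitem{nie} S.B. Niefield. Cartesian spaces over $T$ and locales over $\Omega(T)$. \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23 (1982), 257--267.

\bibitem{ped} G.K. Pedersen. \emph{C*-Algebras and their Automorphism Groups}. Academic Press, 1979.

\bibitem{ple} T. Plewe. Localic products of spaces. \emph{Proc. London Math. Soc.} 73 (1996), 642--678.

\bibitem{ray} G. Raynaud. \emph{Fibred Contextual Quantum Physics}. PhD thesis, University of Birmingham, 2014.

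\bibitem{shi} M. Shimrat. Decomposition spaces and separation properties. \emph{Quart. J. Math.} 7 (1956), 128--129.

\bibitem{svw} B. Spitters, S. Vickers and S. Wolters. Gelfand spectra in Grothendieck toposes using geometric mathematics. \emph{EPTCS} 158 (2014), 77--107. arXiv:1310.0705.

\bibitem{vic} S. Vickers. The double powerlocale and exponentiation: a case study in geometric logic. \emph{Theory Appl. Categ.} 12 (2004), 372--422.

\bibitem{wol} S.A.M. Wolters. A comparison of two topos-theoretic approaches to quantum theory. \emph{Comm. Math. Phys.} 317 (2013), 3--53.

\end{thebibliography}

\end{document}
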